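\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Weak majority terms and partial semilattices]{Weak majority terms and
partial semilattices in algebras of bounded width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every finite algebra of bounded width is shown to have a weak majority term
$m$ for which $m(x,x,y)$ is a partial semilattice operation. This proves a
conjecture of Brady.
\end{abstract}

\maketitle

\section{Introduction}

An operation $f$ is \textit{idempotent} if $f(x,\ldots,x)\approx x$. An
idempotent operation of arity at least three is a \textit{weak near-unanimity
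operation} if
\begin{equation*}
f(y,x,\ldots,x)\approx f(x,y,x,\ldots,x)\approx\ldots\approx f(x,\ldots,x,y).
\end{equation*}
In the ternary case we speak of a \textit{weak majority operation}. A binary
idempotent operation $s$ is a \textit{partial semilattice operation} if
\begin{equation}
s(x,s(x,y))\approx s(s(x,y),x)\approx s(x,y),  \label{ps}
\end{equation}
that is, if $s$ is a semilattice operation with top element $s(a,b)$ on each
of the sets $\{a,s(a,b)\}$.

A variety is \textit{meet-semidistributive} if
$\alpha\wedge\beta=\alpha\wedge\gamma$ implies
$\alpha\wedge\beta=\alpha\wedge(\beta\vee\gamma)$ for all congruences of its
members. A finite idempotent algebra has \textit{bounded width} if the
constraint satisfaction problems built from its invariant relations are solved
by checking local consistency. By the theorem of L. Barto and M. Kozik
\cite{BK14}, this happens iff the algebra generates a meet-semidistributive
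variety. The two basic examples are majority algebras and semilattices.

According to \cite{KKVW}, a locally finite variety is meet-semidistributive
iff it has terms $g_3,g_4$ of arities $3$ and $4$ such that
\begin{equation}
g_3,\ g_4\text{ are weak near-unanimity terms and }
g_3(y,x,x)\approx g_4(y,x,x,x).  \label{kkvw}
\end{equation}
Further linear identities valid in all such varieties were found in
\cite{JMMM} and \cite{DMUZ}. Z. Brady \cite{Br} constructed terms which
imitate the monotone self-dual Boolean functions, and he showed that a weak
majority term can be chosen so that $f(x,y)=m(x,x,y)$ satisfies
\begin{equation}
f(f(x,y),f(y,x))\approx f(x,y).  \label{circ}
\end{equation}
Answering a question of \cite{JMMM}, he also found in every finite algebra $A$
of bounded width weak near-unanimity terms of all arities
$n>2\operatorname{lcm}\{1,\ldots,|A|-1\}$ whose common binary minor
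$t(x,y)$ satisfies $t(x,t(x,y))\approx t(x,y)$.

In the same paper Brady conjectured that every algebra of bounded width has a
weak majority term $m$ such that $m(x,x,y)$ is a partial semilattice
operation. Such a term combines the two basic examples: for all $a,b$, either
$m$ obeys the majority rule on $(a,a,b)$ and its permutations, or it sends
these triples to an element $c$ for which $\{a,c\}$ is a semilattice under
$m$. As far as we know, the conjecture has remained open.

We prove it in a stronger form. A family of sets is called
\textit{intersecting} if its members are nonempty and any two of them meet.

\begin{theorem}
\label{main}For a locally finite variety $\mathcal{K}$ the following are
equivalent.

\begin{enumerate}
\item[(i)] $\mathcal{K}$ is meet-semidistributive.

\item[(ii)] $\mathcal{K}$ has a partial semilattice term $s$ and a term $m$
with
\begin{equation*}
m(x,x,y)\approx m(x,y,x)\approx m(y,x,x)\approx s(x,y).
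\end{equation*}

\item[(iii)] $\mathcal{K}$ has a partial semilattice term $s$ with the
following property. For every $n$ and every intersecting family $\mathcal{F}$
of proper subsets of $\{1,\ldots,n\}$ there is an idempotent term $h$ such
that
\begin{equation*}
h(z_1^S,\ldots,z_n^S)\approx s(x,y)\qquad\text{for all }S\in\mathcal{F},
\end{equation*}
where $z_i^S=x$ for $i\in S$ and $z_i^S=y$ for $i\notin S$.
\end{enumerate}
\end{theorem}

Applying (iii) to the proper subsets with more than $n/2$ elements, we get
weak near-unanimity terms of every arity $n\geq3$, with one and the same
partial semilattice operation as their binary minor. So the lower bound on the
arity in Brady's result disappears, and the second identity of \eqref{ps} is
gained. Two limits to further strengthening are given at the end of the paper.

Our use of idempotent powers and minimality has a parallel in T. Waldhauser's
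study of minimal majority clones \cite{W}.
There a superposition is iterated until it becomes an idempotent of a finite
semigroup, and minimality is used to carry invariant subsets from the new
operation back to the whole clone. Bulatov and Brady used such iterations to
produce partial semilattice operations. We apply them to the rows of a
relation: at an idempotent power the rows stop growing, and this produces
absorbing subuniverses. The outcome is a theorem of Baker--Pixley type
(Theorem \ref{box}), from which Theorem \ref{main} follows.

\section{Idempotent powers in minimal algebras}

Let us call a finite algebra $A=\langle A;g_3,g_4\rangle$ satisfying
\eqref{kkvw} \textit{minimal} if every pair of its term operations that
satisfies \eqref{kkvw} generates the whole clone of $A$. We fix a minimal
algebra $A$ with $|A|>1$. Up to the proof of Theorem \ref{main}, an
\textit{algebra} means a finite member of the variety generated by $A$, and we
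identify terms with the operations they induce on $A$. This variety is
idempotent and meet-semidistributive.

The operation $g_3$ depends on all of its variables. Indeed, if it did not
depend, say, on the first one, then it would be a majority operation, and we
would have $x\approx g_3(x,x,y)\approx g_3(y,x,y)\approx y$. We put
$x\cdot y=g_3(x,x,y)$.

For $E\subseteq B\times C$ and $b\in B$, the \textit{row} of $b$ is
$E[b]=\{c:(b,c)\in E\}$. If $E$ is a subuniverse, then by idempotence so are
its rows, and so is its \textit{center} $\{b:E[b]=C\}$.

The binary terms form a finite semigroup under the multiplication
\begin{equation*}
(f\ast g)(x,y)=f(x,g(x,y)).
\end{equation*}
Hence every binary term $f$ has an idempotent power. As in \cite{W}, we denote
it by $\widehat{f}$. It satisfies
\begin{equation}
\widehat{f}\bigl(x,\widehat{f}(x,y)\bigr)\approx\widehat{f}(x,y).
\tag{$\ast$}\label{star}
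\end{equation}

We use \eqref{star} in two ways. The first one is due to Bulatov \cite{Bu04};
the proof below is taken from \cite{Br}.

\begin{lemma}
\label{semi}From any binary term $t$ one can compose a partial semilattice
term $s$, in such a way that both variables occur in the composition.
\end{lemma}

\begin{proof}
Let $e=\widehat{t}$, $f(x,y)=e(x,e(y,x))$ and $s=\widehat{f}$. Put
$c=s(x,y)$. By \eqref{star} we have $s(x,c)=c$. Since $c$ has the form
$e(x,\ldots)$, we also have $e(x,c)=c$. Thus $f(c,x)=e(c,c)=c$, and therefore
$s(c,x)=c$.
\end{proof}

The second one concerns relations.

\begin{lemma}
\label{rows}Let $B,C$ be algebras, $E\subseteq B\times C$ and $z\in B$. Let
$t_1,\ldots,t_r$ be binary terms such that $E[b]\subseteq E[t_i(z,b)]$ for all
$b\in B$ and all $i$. Put $t=t_1\ast\cdots\ast t_r$, and let
$N=E[\,\widehat{t}(z,b)]$ for some $b\in B$. Then for each $i$ there is a
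$b_i\in B$ with
\begin{equation*}
E[b_i]=E[t_i(z,b_i)]=N.
\end{equation*}
\end{lemma}

\begin{proof}
Let us apply the maps $t_r(z,-),\ldots,t_1(z,-)$ to $\widehat{t}(z,b)$ in
turn, over and over again. By \eqref{star} we return to the starting point
after a whole number of rounds. The rows never decrease along this closed
walk, so all of them equal $N$.
\end{proof}

\begin{definition}
Let $B$ be a nonempty subuniverse of an algebra $C$. We call $B$ an
\textit{ideal} of $C$ (a binary absorbing subuniverse) if
$t(B,C)\cup t(C,B)\subseteq B$ for some binary term $t$. We say that $B$ is
\textit{$3$-absorbing} in $C$ if
\begin{equation*}
d(B,B,C)\cup d(B,C,B)\cup d(C,B,B)\subseteq B
\end{equation*}
for some ternary term $d$. The terms $t$ and $d$ are called
\textit{witnesses}. An algebra is \textit{ideal-free} if it has no proper
ideal.
\end{definition}

Every ideal is $3$-absorbing. The next lemma is the only place where the
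minimality of $A$ is used directly. It is a version of the Semilattice
Preparation Lemma of \cite{Br}; for minimal Taylor algebras see \cite{BBBKZ}.

\begin{lemma}
\label{strong}Let $B\neq\emptyset$ and $B'$ be subuniverses of an algebra, and
suppose that $t(B,B')\cup t(B',B)\subseteq B$ for a binary term $t$. Then
$B\cup B'$ is a subuniverse. Moreover, if a term $f$ depends on its $i$-th
variable in $A$, then $f(c_1,\ldots,c_n)\in B$ whenever
$c_1,\ldots,c_n\in B\cup B'$ and $c_i\in B$.
\end{lemma}

\begin{proof}
Let $s$ be composed from $t$ as in Lemma \ref{semi}. We define $s_1(x_1)=x_1$
and
\begin{equation*}
s_n(x_1,\ldots,x_n)=s\bigl(s_{n-1}(x_1,\ldots,x_{n-1}),s(x_1,x_n)\bigr).
\end{equation*}
If $x_1=x$ and $\{x_1,\ldots,x_n\}=\{x,y\}$, then $s_n$ takes the value
$s(x,y)$, because $s$ is a semilattice operation on $\{x,s(x,y)\}$. For
$n=3,4$ we form the cyclic superposition
\begin{equation*}
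g_n'(x_1,\ldots,x_n)=g_n\bigl(s_n(x_1,\ldots,x_n),s_n(x_2,\ldots,x_n,x_1),
\ldots,s_n(x_n,x_1,\ldots,x_{n-1})\bigr).
\end{equation*}
On a tuple consisting of $x$'s and $y$'s, with both present, $g_n'$ first
replaces $x$ by $s(x,y)$ and $y$ by $s(y,x)$, and then applies $g_n$. So
$g_3',g_4'$ satisfy \eqref{kkvw}, and by minimality they generate the clone of
$A$.

The term $s_n$ is composed from $t$, and each variable occurs in it. Hence
$g_n'$ sends a tuple from $B\cup B'$ into $B$ if some entry lies in $B$, and
into $B'$ otherwise. Now write $f$ as a composition of $g_3'$ and $g_4'$. It
preserves $B\cup B'$, and if $f$ depends on $x_i$, then $x_i$ occurs in this
composition. The assertion follows by induction on the composition.
\end{proof}

Since $g_3$ depends on all of its variables, it follows that $x\cdot y$ is a
witness for every ideal of every algebra.

\begin{lemma}
\label{ideals}~

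\begin{enumerate}
\item[(1)] An ideal of an ideal is an ideal. Every algebra $C$ has a smallest
ideal $C^{\circ}$, and $C^{\circ}$ is ideal-free.

\item[(2)] A surjective homomorphism $C\rightarrow D$ maps $C^{\circ}$ onto
$D^{\circ}$.

\item[(3)] Finite products and quotients of ideal-free algebras are
ideal-free. If $U$ and $V$ have no proper $3$-absorbing subuniverse, then
neither has $U\times V$.

\item[(4)] If $P$ is $3$-absorbing in $C$, then so is $P^{\circ}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The term $((x\cdot y)\cdot x)\cdot((x\cdot y)\cdot y)$ witnesses the first
assertion. Two ideals $B,B'$ have the elements of $B\cdot B'$ in common, so
their intersection is an ideal.

(2) Images and preimages of ideals under a surjective homomorphism are ideals.

(3) For quotients use (2). Let $B$ be an ideal of $U\times V$, where $U,V$ are
ideal-free, and let $(u,v)\in B$. The set $\{u':(u',v)\in B\}$ is an ideal of
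$U$, so it equals $U$. Thus every row of $B$ is nonempty, hence it is an ideal
of $V$ and equals $V$. The same argument works for $3$-absorption.

(4) Let $d$ be a witness for $P$. We may assume that $d$ depends on its third
variable, since otherwise $P$ is an ideal and we can take $d=g_3$. Put
$\delta=d(x,y,z)$ and
\begin{equation*}
d'(x,y,z)=d(\delta,\delta,x)\cdot d(\delta,\delta,y).
\end{equation*}
Suppose that two of $x,y,z\in C$ lie in $P^{\circ}$. Then $\delta$ and both
factors of $d'$ lie in $P$. One of $x,y$ lies in $P^{\circ}$, and by Lemma
\ref{strong} so does the corresponding factor. Hence
$d'(x,y,z)\in P^{\circ}$.
\end{proof}

We also need two known theorems on absorption. They are valid for finite
idempotent algebras with a common Taylor term, in particular with a common
weak majority term. Part (1) is due to D. Zhuk \cite{Z20}, \cite[Section
6]{Z21}. Part (2) is the Absorption Theorem of \cite{BK12} in the sharper form
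that Zhuk's result gives; see also \cite{BBBKZ} and \cite{BrN}. A subdirect
relation is \textit{linked} if it is connected as a bipartite graph.

\begin{theorem}
\label{known}Let $E$ be a subdirect subuniverse of $B\times C$.

\begin{enumerate}
\item[(1)] If $C$ is ideal-free and the center of $E$ is nonempty, then the
center is $3$-absorbing in $B$.

\item[(2)] If $E$ is linked and $E\neq B\times C$, then $B$ or $C$ has a
proper $3$-absorbing subuniverse.
\end{enumerate}
\end{theorem}

\section{Proof of the conjecture}

In the first part of this section we show that a ternary relation on
ideal-free algebras is full as soon as its binary projections are full. In the
second part we extend this to all arities and use it to find constant tuples
in relations. In the third part we turn to free algebras.

\subsection*{3.1}

~\smallskip

Throughout this part $U,V,W$ are ideal-free algebras.

\begin{claim}
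\label{binary}A subdirect $3$-absorbing subuniverse $E$ of $U\times V$ equals
$U\times V$.
\end{claim}

\begin{proof}
Let $d$ be a witness. Applying $d$ to pairs with the same first coordinate, we
see that $d$ also witnesses that each row of $E$ is $3$-absorbing in $V$.

First we show that the center $Z$ of $E$ is nonempty. Let $N=E[u]$ be a row of
maximum size. Given $v\in V$, choose $u'$ with $(u',v)\in E$, and put
$u''=d(u,u,u')$. For every $n\in N$ the pairs
\begin{align*}
d\bigl((u,n),(u,n),(u',n)\bigr)&=(u'',n), \\
d\bigl((u,n),(u,v),(u',v)\bigr)&=(u'',d(n,v,v))
\end{align*}
belong to $E$, since in each case two of the arguments do. The first line and
the choice of $u$ give $E[u'']=N$, so the second line gives $d(n,v,v)\in N$.
We also have $d(v,n,n)\in N$. Thus $N$ is an ideal of $V$ with witness
$d(x,y,y)$, hence $N=V$.

Now let $t(x,y)=d(x,y,y)$. We prove that $\widehat{t}$ witnesses that $Z$ is
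an ideal of $U$. For $u\in U$, $z\in Z$ and $v\in V$ we have
$d((u,v),(z,v),(z,v))\in E$. So $t(U,Z)\subseteq Z$, and therefore
$\widehat{t}(U,Z)\subseteq Z$.

For the other inclusion fix $z\in Z$. For all $u\in U$, $v\in V$ and
$n\in E[u]$ we have
\begin{equation}
d\bigl((z,v),(u,v),(u,n)\bigr)=\bigl(t(z,u),d(v,v,n)\bigr)\in E.  \label{grow}
\end{equation}
The case $v=n$ shows that $E[u]\subseteq E[t(z,u)]$, so Lemma \ref{rows}
applies. Let $M=E[\,\widehat{t}(z,u)]$ for some $u\in U$, and take $u_1$ with
$E[u_1]=E[t(z,u_1)]=M$. By \eqref{grow} we have $d(v,v,n)\in M$ for all
$v\in V$ and $n\in M$. As $M$ is a row, also $d(n,n,v)\in M$. Hence $M$ is an
ideal of $V$, so $M=V$. This means that $\widehat{t}(Z,U)\subseteq Z$.

Since $U$ is ideal-free, we conclude that $Z=U$.
\end{proof}

\begin{claim}
\label{restrict}Suppose that $U,V,W$ are $3$-absorbing in algebras
$U^{+},V^{+},W^{+}$, respectively, with a common witness $d$. Let $R$ be a
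subuniverse of $U^{+}\times V^{+}\times W^{+}$ whose binary projections
contain $U\times V$, $U\times W$ and $V\times W$. Then the binary projections
of $E=R\cap(U\times V\times W)$ are $U\times V$, $U\times W$ and $V\times W$.
\end{claim}

\begin{proof}
Applying $d$ to three tuples of $R$ lying in $U^{+}\times V\times W$,
$U\times V^{+}\times W$ and $U\times V\times W^{+}$, we see that
$E\neq\emptyset$. Let $E_{12}$ and $E_1$ denote the projections of $E$ to
$U\times V$ and to $U$.

Every pair in $U\times V$ extends to a tuple of $R$. If $d$ is applied to such
a tuple and to two tuples of $E$, in any order, then the result is in $E$.
Hence $E_{12}$ is $3$-absorbing in $U\times V$ with witness $d$. In particular
$d(U,E_1,E_1)\subseteq E_1$.

Let $e\in E$ and $u\in U$. Choose $r,r'\in R$ with first coordinate $u$ such
that $r\in U\times V\times W^{+}$ and $r'\in U\times V^{+}\times W$. Then
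$d(e,r,r')\in E$, and its first coordinate is $d(e_1,u,u)$. Thus $E_1$ is an
ideal of $U$ with witness $d(x,y,y)$, so $E_1=U$. In the same way $E$ projects
onto $V$. Now Claim \ref{binary} yields $E_{12}=U\times V$. The other two
projections are treated alike.
\end{proof}

\begin{theorem}
\label{ternary}If all binary projections of a subuniverse $E$ of
$U\times V\times W$ are full, then $E=U\times V\times W$.
\end{theorem}

\begin{proof}
We use induction on $|U|+|V|+|W|$. Put $\Omega=U\times V$; this algebra is
ideal-free. When speaking of rows, we regard $E$ as a subdirect subuniverse of
$W\times\Omega$. Each row $E[w]$ is then subdirect in $U\times V$.

\smallskip\noindent\textbf{Case 1.} \textit{One of the three algebras has a
proper $3$-absorbing subuniverse.} We may suppose that this algebra is $W$. By
Lemma \ref{ideals} it has a proper $3$-absorbing subuniverse $W'$ which is
ideal-free. Claim \ref{restrict} and the induction hypothesis give
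$U\times V\times W'\subseteq E$. So the center $Z\subseteq W$ of $E$ is
nonempty, and by Theorem \ref{known}(1) it is $3$-absorbing in $W$. Let $d$ be
a witness, and put
\begin{equation*}
t_1(x,y)=d(x,y,y),\qquad t_2(x,y)=d(y,x,y),\qquad t_3(x,y)=d(y,y,x),
\end{equation*}
and $t=t_1\ast t_2\ast t_3$. As $t_i(W,Z)\subseteq Z$ for each $i$, we have
$\widehat{t}(W,Z)\subseteq Z$.

For $z\in Z$ and $w\in W$ we have
\begin{equation*}
E[t_1(z,w)]\supseteq d(\Omega,E[w],E[w])\supseteq E[w],
\end{equation*}
and similarly for $t_2$ and $t_3$, with $\Omega$ in the second and in the
third place. Let $N=E[\,\widehat{t}(z,w)]$. By Lemma \ref{rows}, each of
$d(\Omega,N,N)$, $d(N,\Omega,N)$ and $d(N,N,\Omega)$ is contained in $N$. Thus
$N$ is a subdirect $3$-absorbing subuniverse of $U\times V$, and $N=\Omega$ by
Claim \ref{binary}. Therefore $\widehat{t}(Z,W)\subseteq Z$. So $Z$ is an
ideal of $W$, which implies $Z=W$.

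\smallskip\noindent\textbf{Case 2.} \textit{None of the three algebras has a
proper $3$-absorbing subuniverse.} Then $\Omega$ has none either. Suppose that
$E$ is not full. By Theorem \ref{known}(2) it is not linked, so the connected
components of $E$ induce a congruence $\theta$ on $W$ with at least two
classes. The image of $E$ in $U\times V\times W/\theta$ has full binary
projections. It is the graph of a function $\Omega\rightarrow W/\theta$, so it
is not full. By the induction hypothesis $\theta$ must be the equality
relation. Hence the first two coordinates of a tuple of $E$ determine the
third one, and by symmetry any two coordinates determine the remaining one.

Let $\eta_1,\eta_2,\eta_3$ be the kernels of the three projections of the
algebra $E$. We have just seen that
$\eta_3\wedge\eta_1=\eta_3\wedge\eta_2=0$. Since $E$ projects onto $U\times
V$, we have $\eta_1\vee\eta_2=1$. Meet-semidistributivity yields $\eta_3=0$,
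and by symmetry $\eta_1=\eta_2=0$. Thus $|U|=|V|=|W|=|E|=|U|\cdot|V|$. So all
three algebras have one element and $E$ is full, a contradiction.
\end{proof}

\subsection*{3.2}

~\smallskip

In a majority algebra every singleton is $3$-absorbing, and a tuple belongs to
a relation whenever all of its pairs belong to the binary projections
\cite{BP}. In the following theorem an ideal-free $3$-absorbing subuniverse
takes over the role of the singleton. The closest earlier results known to us
are Bulatov's theorems on the maximal components of the graph of semilattice
edges (see \cite{Bu09} and \cite[Section 2]{Br}). We do not require the
elements of $Q$ to be maximal in that graph.

\begin{theorem}
\label{box}Let $Q$ be an ideal-free $3$-absorbing subuniverse of an algebra
$C$, and let $k\geq2$. If all binary projections of a subuniverse $R$ of $C^k$
contain $Q\times Q$, then $Q^k\subseteq R$.
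\end{theorem}

\begin{proof}
For $k=2$ there is nothing to prove. Let $k\geq3$, and regard $R$ as a
subuniverse of $C^{k-2}\times C\times C$. The algebras $U=Q^{k-2}$ and $V=W=Q$
are ideal-free, and they are $3$-absorbing in the three factors with a common
witness. By induction on $k$, the binary projections of this ternary relation
contain $U\times V$, $U\times W$ and $V\times W$. The assertion follows from
Claim \ref{restrict} and Theorem \ref{ternary}.
\end{proof}

Our next task is to find a suitable $Q$ that is closed under multiplication by
a given element. Let $F$ be an algebra and $a\in F$. We denote by
$\mathcal{G}$ the set of all subdirect subuniverses of $F\times F$ which
contain $\{a\}\times F$. By Lemma \ref{ideals}(2), $\Gamma^{\circ}$ is a
subdirect subuniverse of $F^{\circ}\times F^{\circ}$ for every
$\Gamma\in\mathcal{G}$.

\begin{claim}
\label{Q}There is an ideal-free $3$-absorbing subuniverse $Q$ of $F^{\circ}$
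such that $a\cdot Q\cup Q\cdot a\subseteq Q$ and
$Q\times F^{\circ}\subseteq\Gamma^{\circ}$ for all $\Gamma\in\mathcal{G}$.
\end{claim}

\begin{proof}
The algebra $\Omega=(F^{\circ})^{\mathcal{G}}$ is ideal-free. Let $E$ be the
subuniverse of $F^{\circ}\times\Omega$ whose rows are the nonempty sets
\begin{equation*}
E[p]=\prod_{\Gamma\in\mathcal{G}}\Gamma^{\circ}[p]\qquad(p\in F^{\circ}).
\end{equation*}
For $p\in F^{\circ}$ the elements $a\cdot p$ and $p\cdot a$ lie in
$F^{\circ}$. Each $\Gamma\in\mathcal{G}$ contains $\{a\}\times F^{\circ}$ and
has $\Gamma^{\circ}$ as an ideal, hence
\begin{equation}
E[a\cdot p]\supseteq\Omega\cdot E[p]\supseteq E[p],\qquad
E[p\cdot a]\supseteq E[p]\cdot\Omega\supseteq E[p].  \label{rowsa}
\end{equation}
For a row of maximum size all these inclusions are equalities. Such a row is
therefore an ideal of $\Omega$, so it equals $\Omega$.

Thus the center $P$ of $E$ is nonempty, and $E$ is subdirect. By Theorem
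\ref{known}(1), $P$ is $3$-absorbing in $F^{\circ}$. From \eqref{rowsa} we get
$a\cdot P\cup P\cdot a\subseteq P$, so by Lemma \ref{strong} the set
$P\cup\{a\}$ is a subuniverse and $P$ is an ideal of it. Put $Q=P^{\circ}$. By
Lemma \ref{ideals}, $Q$ is ideal-free, it is $3$-absorbing in $F^{\circ}$, and
it is an ideal of $P\cup\{a\}$. The last assertion holds because
$Q\subseteq P$.
\end{proof}

\begin{theorem}
\label{constant}For every algebra $F$ and every $a\in F$ there is a $c\in F$
with the following properties.

\begin{enumerate}
\item[(1)] The set $\{a,c\}$ is a subuniverse, and $\{c\}$ is an ideal of it.

\item[(2)] If $R$ is a subdirect subuniverse of $F^k$ and each binary
projection of $R$ contains $\{a\}\times F$ or $F\times\{a\}$, then
$(c,\ldots,c)\in R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $Q$ from Claim \ref{Q} and let $q\in Q$. Let $s_0$ be the partial
semilattice term composed from $x\cdot y$ in Lemma \ref{semi}, and put
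$c=s_0(a,q)$. Since the second variable occurs in $s_0$ and
$a\cdot Q\cup Q\cdot a\subseteq Q$, we have $c\in Q$. By \eqref{ps} we have
$s_0(a,c)=s_0(c,a)=c$, so (1) follows from Lemma \ref{strong} with $B=\{c\}$
and $B'=\{a\}$.

In (2) we may assume $k\geq2$. By Lemma \ref{ideals}(2), $R^{\circ}$ is a
subuniverse of $(F^{\circ})^k$, and each of its binary projections is
$\Gamma^{\circ}$ or the converse of $\Gamma^{\circ}$ for some
$\Gamma\in\mathcal{G}$. All of these contain $Q\times Q$. Theorem \ref{box}
gives $Q^k\subseteq R^{\circ}$, hence $(c,\ldots,c)\in R$.
\end{proof}

\subsection*{3.3}

~\smallskip

It remains to translate Theorem \ref{constant} into identities.

\begin{proof}[Proof of Theorem \ref{main}]
(i)$\Rightarrow$(iii). We may assume that $\mathcal{K}$ is nontrivial. The
free algebra of $\mathcal{K}$ on two generators $a,b$ is finite, and it has
term operations satisfying \eqref{kkvw}. Among the finitely many such pairs
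choose $g_3,g_4$ so that the clone they generate is minimal under inclusion.
With these two operations the free algebra becomes a minimal algebra $A$.
Every term in $g_3,g_4$ gives an idempotent term of $\mathcal{K}$, and an
identity in $x,y$ holds in $\mathcal{K}$ as soon as it holds for $x=a$, $y=b$.

Let $F$ be the subalgebra of $A$ generated by $a$ and $b$, and let $c$ be the
element given by Theorem \ref{constant}. Choose a term $p$ with $p(a,b)=c$,
and put
\begin{equation*}
s(x,y)=x\cdot p(x,y).
\end{equation*}
As $\{c\}$ is an ideal of $\{a,c\}$, we have $s(a,b)=a\cdot c=c$ and
$s(c,a)=c\cdot p(c,a)=c$. If $c\neq a$, then $p$ depends on its second
variable, so $p(a,c)=c$ by Lemma \ref{strong}, and $s(a,c)=c$. The last
equality is trivial if $c=a$. Thus $s$ satisfies \eqref{ps} in $\mathcal{K}$.

Now let $\mathcal{F}\neq\emptyset$ be an intersecting family of proper subsets
of $\{1,\ldots,n\}$. We define $r_1,\ldots,r_n\in F^{\mathcal{F}}$ by
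$r_i(S)=a$ if $i\in S$, and $r_i(S)=b$ otherwise. Let $R$ be the subuniverse
generated by these tuples. It is subdirect, because each $S\in\mathcal{F}$ is
nonempty and proper. If $S,T\in\mathcal{F}$ are distinct, then we may suppose
$S\nsubseteq T$. An index in $S\cap T$ and an index in $S\setminus T$ show
that the projection of $R$ to the coordinates $S,T$ contains $(a,a)$ and
$(a,b)$. Hence it contains $\{a\}\times F$. By Theorem \ref{constant} there is
a term $h$ with $h(r_1,\ldots,r_n)=(c,\ldots,c)$. Since $c=s(a,b)$, the
coordinates of this equality are the identities required in (iii).

(iii)$\Rightarrow$(ii). Take the family of two-element subsets of $\{1,2,3\}$.

(ii)$\Rightarrow$(i). By Theorem 9.10 of \cite{HM}, a locally finite variety
is meet-semidistributive if it has idempotent terms satisfying a system of
identities that cannot be realized by terms in a nontrivial vector space over
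any finite field. In a vector space an idempotent binary term has the form
$s(x,y)=x+\lambda(y-x)$. The identity $s(s(x,y),x)\approx s(x,y)$ gives
$\lambda^2=0$, so $s(x,y)\approx x$. Then $m$ would be a linear majority
operation. All three of its coefficients would vanish, which contradicts
idempotence.
\end{proof}

\begin{remark}
Condition (iii) cannot be extended to any family with two disjoint members. In
the two-element majority algebra the only partial semilattice term is the
first projection, and all term operations are monotone and self-dual. Such an
operation cannot take the value $1$ on the characteristic vectors of two
disjoint sets.
\end{remark}

\begin{remark}
In general the term $s$ in (ii) cannot be made to satisfy \eqref{circ} as
well. Consider the commutative groupoid given by the table below. Every pair
of elements other than $\{a,b\}$ generates a semilattice, and the partition
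$\{a\},\{b\},\{0,1,2,3\}$ yields the free semilattice on two generators as a
quotient. So this groupoid is a spiral in the sense of \cite{Br}, and hence it
has bounded width.

Let $s$ and $m$ be as in (ii). The groupoid has a two-element semilattice as a
subalgebra, so $m$ is not a majority term, and $s$ is not the first
projection. By \eqref{ps} it is not the second projection either. Thus both
variables occur in $s$, and $s$ agrees with the multiplication on every
subsemilattice. The elements $c=s(a,b)$ and $c'=s(b,a)$ lie in $\{0,1,2,3\}$.
From $s(a,c)=c$ we get $c\in\{1,3\}$, and from $s(b,c')=c'$ we get
$c'\in\{0,2\}$. Now \eqref{circ} would give $c=s(c,c')=s(c',c)=c'$, which is
impossible.
\end{remark}

\begin{equation*}
\begin{array}{|c|cc|cccc|}
\hline
  & a & b & 0 & 1 & 2 & 3 \\ \hline
a & a & 0 & 1 & 1 & 3 & 3 \\
b & 0 & b & 0 & 2 & 2 & 0 \\ \hline
0 & 1 & 0 & 0 & 1 & 2 & 0 \\
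1 & 1 & 2 & 1 & 1 & 2 & 3 \\
2 & 3 & 2 & 2 & 2 & 2 & 3 \\
3 & 3 & 0 & 0 & 3 & 3 & 3 \\ \hline
\end{array}
\end{equation*}

\end{document}
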